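\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\congest}{\textsf{CONGEST}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{Mobile-Resilient CONGEST Compilers\\ with Optimal Edge Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $f$-mobile byzantine adversary rewrites the messages on $f$ edges of its
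choice in every round. Fischer and Parter [PODC 2023] simulate any \congest\
algorithm against this adversary with round overhead $\tO(L)$, provided that
every two nodes are joined by $k=\Omega(f\log n)$ edge-disjoint paths of length
at most $L$. At the smallest possible connectivity, $2f+1$, their overhead is
$D^{\Theta(f)}\log n$, where $D$ is the diameter. Both compilers need a known
topology or a trusted preprocessing phase. We prove the following.
\begin{itemize}
\item \textbf{Optimal connectivity.} For every $k\ge 2f+1$ there is a compiler
with overhead $\tO(kL/(k-2f))$. This is tight up to polylogarithmic factors
whenever $k-2f\ge k/L$. For $k\ge 5f$ the overhead is $O(L)$, deterministically.
\item \textbf{A round is as cheap as a bit.} On every graph and for every $f$,
simulating a whole round costs at most $\polylog n$ times as much as broadcasting
one bit. In particular, the congested clique tolerates the optimal number
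$\lfloor n/2\rfloor-1$ of mobile faults with polylogarithmic overhead.
\item \textbf{No trusted phase.} If the topology is unknown, it can be learned
once, in $\poly(n)$ rounds, under attack and at connectivity $2f+1$.
\end{itemize}
\end{abstract}

\section{Introduction}

Mobile faults, introduced by Ostrovsky and Yung \cite{OY91}, move through a
network while it computes. We study their edge version in the \congest\ model.
The goal is a \emph{compiler}: a procedure that delivers one message over every
directed edge, although $f$ edges are corrupted in each round. Its number of
rounds is its \emph{overhead}. Edge connectivity $2f+1$ is necessary even for
static faults \cite{Dol82,Pel92}, and the best known compilers are efficient only
well above this threshold.

\begin{question}\label{q}
Can a \congest\ round be simulated at, or just above, edge connectivity $2f+1$,
in time comparable to the length of the edge-disjoint paths of the network?
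\end{question}

\noindent\textbf{Line 1: General Graphs, Static Faults.}
Hitron and Parter \cite{HP21a} broadcast against $f$ fixed byzantine edges in
$(fD\log n)^{O(f)}$ rounds, without knowledge of the topology. Their compilers
\cite{HP21b} have an overhead that is also exponential in $f$.

\smallskip
\noindent\textbf{Line 2: General Graphs, Mobile Faults.}
The closest work is that of Fischer and Parter \cite{FP23}. Their main compiler
takes majority votes over the low-diameter tree packing of Chuzhoy, Parter and
Tan \cite{CPT20}. It has overhead $\tO(L)$ when all pairs are joined by
$k=\Omega(f\log n)$ edge-disjoint paths of length at most $L$. At connectivity
$2f+1$ they use cycle covers instead, with overhead $D^{\Theta(f)}\log n$. In both
cases the nodes know the graph or receive a fault-free preprocessing phase. We are
not aware of a later improvement for general graphs.

\smallskip
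\noindent\textbf{Line 3: Complete Graphs, Mobile Faults.}
In the clique, \cite{FP23} tolerates $\alpha n$ faults for a small constant
$\alpha$. A subsequent paper \cite{FP25} allows $\alpha n$ faults at \emph{every}
node, with deterministic overhead $O(\log n)$, again for small $\alpha$. That
result permits many more faults in total, but does not reach the threshold
$f\approx n/2$.

\subsection{New Results}

\begin{definition}
A graph is \emph{$(k,L)$-connected} if every two nodes are joined by $k$
edge-disjoint paths of total length at most $kL$.
\end{definition}

This is implied by the condition of \cite{CPT20,FP23}, which bounds the length of
each path by $L$. We take $L\le n$ to be an integer. As in \cite{FP23}, the nodes
know the graph; Theorem~\ref{thm:setup} removes this assumption.

\smallskip
\noindent\textbf{Resilience at Optimal Connectivity.}
Our main theorem covers every connectivity at which resilience is possible.

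\begin{theorem}\label{thm:main}
Let $k\ge 2f+1$. Every $(k,L)$-connected graph has an $f$-mobile-resilient
compiler with overhead $\tO\bigl(kL/(k-2f)\bigr)$.
\end{theorem}

Thus the overhead $\tO(L)$ of \cite{FP23} is available for $k\ge(2+\varepsilon)f$,
for any constant $\varepsilon>0$, instead of $k=\Omega(f\log n)$. For $k=2f+1$ the
overhead is $\tO(fL)$. The growth near the threshold is unavoidable.

\begin{theorem}\label{thm:lower}
For all $f\ge1$, $k\ge 2f+1$ and $L\ge2$ there is a $(k,6L)$-connected simple graph
on which every $f$-mobile-resilient compiler has overhead at least
$L\cdot\lfloor\min\{L,\,k/(k-2f)\}\rfloor$.
\end{theorem}

Theorem~\ref{thm:main} follows from a statement about individual graphs. Let
$\beta_f(G)$ be the least $T$ such that every node can broadcast one bit in $T$
rounds against an $f$-mobile adversary, with all nodes correct with probability at
least $2/3$.

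\begin{theorem}\label{thm:reduction}
Every $(2f+1)$-edge-connected graph $G$ has an $f$-mobile-resilient compiler with
overhead $\tO(\beta_f(G))$.
\end{theorem}

Conversely, a compiler with overhead $X$ broadcasts a bit in $DX$ rounds. So on
\emph{every} graph of polylogarithmic diameter, and for every $f$, the optimal
overhead is $\beta_f(G)$ up to polylogarithmic factors.

\smallskip
\noindent\textbf{Deterministic Compilers.}
With a constant factor more connectivity, the randomness and all logarithms
disappear. By Theorem~\ref{thm:lower}, the following bound is optimal up to a
constant.

\begin{theorem}\label{thm:det}
Let $k\ge5f$. Every $(k,L)$-connected graph has a deterministic
$f$-mobile-resilient compiler with overhead $O(L)$.
\end{theorem}

\noindent\textbf{Unknown Topology.}
The trusted preprocessing of \cite{FP23} can be replaced by an untrusted one.

\begin{theorem}\label{thm:setup}
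Let $G$ be $(2f+1)$-edge-connected. Suppose that each node knows only its own
identifier, those of its neighbors, and a bound $N=\poly(n)$ on all identifiers.
Then all nodes can learn $G$ deterministically in $O(N^6)$ rounds against an
$f$-mobile adversary.
\end{theorem}

\noindent\textbf{Applications.}
We obtain optimal resilience in cliques and nearly optimal resilience in expanders.

\begin{corollary}\label{cor:clique}
The $n$-node clique has a compiler with overhead $\polylog n$ for every
$f\le n/2-1$, and no compiler for larger $f$. For $f\le(n-1)/5$ it has a
deterministic compiler with overhead $O(1)$.
\end{corollary}

\begin{corollary}\label{cor:exp}
A graph with conductance $\phi$ and edge connectivity $\lambda$ has a compiler with
overhead $\tO(1/(\varepsilon\phi))$ for $f\le(1/2-\varepsilon)\lambda$, and a
deterministic one with overhead $O(\log n/\phi)$ for $f\le\lambda/5$.
\end{corollary}

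\noindent\textbf{What Remains Open.}
Theorems~\ref{thm:main} and~\ref{thm:lower} match when $k-2f\ge k/L$, which
includes $k=2f+1$ whenever $L\ge k$. In the remaining range we do not close the gap
between $\Omega(L^2)$ and $\tO(kL/(k-2f))$. By Theorem~\ref{thm:reduction}, it would
suffice to broadcast one bit in $\tO(L^2)$ rounds. Also, the one-time cost in
Theorem~\ref{thm:setup} is much larger than that of the trusted phase of
\cite{FP23}, whose expander compiler needs no such phase at all. Finally, we count
only rounds, and do not optimize local computation.

\subsection{Technical Overview}

We keep the outer scheme of \cite{FP23}. The nodes send their messages unprotected,
add up a linear sketch of the errors, and distribute the sum. The difficulty is to
add reliably. Voting over spanning trees cannot work at the threshold: in a cycle
whose links are bundles of $f+1$ edges, $f$ edges can hit most trees of any packing.

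\smallskip
\noindent\textbf{Broadcasting a Bit.}
We build $O(\log n)$ nested sets of nodes. Each node has $k$ edge-disjoint paths to
the next smaller set, and these paths have low congestion. No constant factor is
lost in $k$, so repetition and majority carry a bit down the hierarchy.

\smallskip
\noindent\textbf{Adding Short Vectors.}
In the upward direction, the copies of a value arrive at different nodes, so nobody
can take their majority. Instead we use one random copy, and recursively add up a
sketch that shows where random copies \emph{disagree}. The few affected values are
then repaired by broadcast. The sketch only locates errors, so its size does not
depend on the length of the values. Hence messages grow additively from level to
level, rather than by a constant factor.

\smallskip
\noindent\textbf{Adding Long Vectors.}
The sketch of a round has $\Theta(f)$ words. We add it along a single virtual tree
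whose edges are bundles of routes. The adversary can spoil only $O(\log n)$ virtual
edges per level. We find them with a short sum and resend their messages.

Spending a few broadcast bits to protect long messages is the theme of broadcast
extension in complete networks \cite{FH06,HMR14}. Resolving a decoded list with a
short reliable hint is also a known idea \cite{Gur03}. Other borrowed ideas are
credited where they appear.

\subsection{Model and Preliminaries}

The network $G=(V,E)$ is simple, has $n$ nodes, and $f\ge1$. In each synchronous
round every edge carries $B$ bits in each direction, where $B$ is a sufficiently
large constant multiple of $\log n$. The adversary is computationally unbounded. It
sees all inputs, all messages, and all coins drawn so far, but not future
coins.\footnote{In \cite{FP23} the adversary does not see the coins. This does not
affect the lower bound. A node may redraw its coins in each round, conditioned on
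its input and its communication so far, and an adversary that sees the inputs and
messages can then sample those coins itself.} It then chooses at most $f$ edges and
replaces their messages in both directions. One edge in one round is a
\emph{corruption}. Missing or malformed messages are read as a default value.

A randomized compiler must succeed w.h.p., that is, with probability $1-n^{-c}$ for
any desired constant $c$. Given overhead $X$, it simulates any algorithm with
$r\le\poly(n)$ rounds in $rX$ rounds, w.h.p. The notation $\tO$ hides factors
polylogarithmic in $n$. When we prove that a structure exists in $G$, all nodes use
the same canonical choice of it.

Let $\F$ be a prime field of size $q$, where $q$ is a sufficiently large polynomial
in $n$. Its elements are \emph{words}. A word fits in one message. By repeating the
compiler $O(1)$ times, we may assume that each simulated message is one word.

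\subsection{Useful Tools}

\noindent\textbf{Reed--Solomon Codes.}
A vector in $\F^d$ is encoded by $M\le q$ evaluations of the polynomial with these
coefficients. Distinct codewords agree in fewer than $d$ positions. By
inclusion--exclusion,
\begin{equation}\label{eq:list}
\text{if } 3a-3d\ge M,\text{ then at most two codewords agree with a given string in
$a$ or more positions.}
\end{equation}

\noindent\textbf{Syndromes and Fingerprints.}
For a vector $z$ with fewer than $q$ coordinates, fix distinct nonzero words $a_i$
and put $\Syn_s(z)=(\sum_i z_ia_i^j)_{0\le j<2s}$. This map is linear. It is
injective on vectors with at most $s$ nonzero entries, because Vandermonde matrices
are invertible. For $y\in\F^d$ put $\fp_\alpha(y)=\sum_{j<d}y_j\alpha^j$. Two
distinct vectors have the same fingerprint for at most $d$ values of $\alpha$.

\smallskip
\noindent\textbf{Streaming.}
To \emph{stream} along a path for $T$ steps, its first node sends a symbol in each
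step, and every other node forwards each symbol one step after receiving it. Thus
$k$ edge-disjoint paths of total length $\Lambda$ deliver between $kT-\Lambda$ and
$kT$ symbols. If the steps are rounds, at most $fT$ of these symbols are altered.

\smallskip
\noindent\textbf{Concentration.}
Besides the usual Chernoff bound we use its adaptive form. Suppose that indicator
variables are revealed in sequence, and that their conditional expectations always
add up to at most $\mu$. Then their sum exceeds $1.1\mu$ with probability at most
$e^{-\mu/300}$.

\begin{theorem}[\cite{LMR94}]\label{thm:lmr}
Given simple paths of length at most $\ell$, with each edge on at most $c$ of them,
there is a schedule that sends one packet along every path in $O(c+\ell)$ rounds,
with at most one packet per edge per round.
\end{theorem}

\begin{theorem}[\cite{LYC03,JSC05}]\label{thm:nc}
Suppose that an acyclic digraph has $R$ arc-disjoint paths from a source to each of
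at most $q$ sinks. Then there is an $\F$-linear network code, with one word per arc,
that delivers $R$ words from the source to every sink.
\end{theorem}

\noindent\textbf{Roadmap.}
Section~\ref{sec:hier} builds two hierarchies. Section~\ref{sec:bit} treats one-bit
broadcast and proves Theorem~\ref{thm:lower}. Section~\ref{sec:comp} proves
Theorems~\ref{thm:reduction} and~\ref{thm:main}. Sections~\ref{sec:det}
and~\ref{sec:setup} prove Theorems~\ref{thm:det} and~\ref{thm:setup}, and
Section~\ref{sec:app} proves the corollaries.

\section{Low-Congestion Hierarchies}\label{sec:hier}

In this section $G$ is $(k,L)$-connected, and $U\subseteq V$ has at least two nodes.
A \emph{$U$-path} joins two distinct nodes of $U$. We start from a fractional,
length-aware relative of the Lov\'asz--Cherkassky theorem \cite{Lov76,Che77}.

\begin{lemma}\label{lem:multi}
There are weights $x_P\ge0$ on the $U$-paths such that, with $d_v$ denoting the
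total weight of the paths that end at $v$,
\[
\text{\rm(i) }\sum_{P\ni e}x_P\le1\ \ \forall e,\qquad
\text{\rm(ii) }d_v\ge k\ \ \forall v\in U,\qquad
\text{\rm(iii) }\sum_P|P|\,x_P\le kL|U|,\qquad
\text{\rm(iv) }\sum_{v\in U} d_v\le 2k|U|.
\]
\end{lemma}

\begin{proof}
Minimize $\sum_P|P|x_P$ subject to (i) and (ii). The dual program maximizes
$k\sum_v r_v-\sum_e\ell_e$ over $r,\ell\ge0$, subject to $r_v+r_w\le\dist(v,w)$ for
distinct $v,w\in U$. Here edge $e$ has length $1+\ell_e$. The dual is feasible, so
for (i)--(iii) it suffices to bound its objective by $kL|U|$.

Let $\varphi_v(y)=(r_v-\dist(v,y))^+$, and let
$\Delta_v(e)=|\varphi_v(y)-\varphi_v(z)|$ for $e=yz$. By the dual constraints, at
most one $\varphi_v$ is positive at any node. We claim that
$\sum_v\Delta_v(e)\le1+\ell_e$. If only one function is positive on $\{y,z\}$, this
is the triangle inequality. If $\varphi_v(y)>0$ and $\varphi_w(z)>0$ with $v\ne w$,
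then the sum equals $r_v+r_w-\dist(v,y)-\dist(w,z)\le1+\ell_e$.

Take $k$ edge-disjoint paths, with at most $kL$ edges in total, from $v$ to another
node of $U$. Along each of them $\varphi_v$ falls from $r_v$ to $0$. Hence
$kr_v\le kL+\sum_e(\Delta_v(e)-1)^+$. Summing over $v$ and using the claim gives
$k\sum_vr_v\le kL|U|+\sum_e\ell_e$, as required.

In an optimal primal solution, every path of positive weight has an endpoint with
$d_v=k$, since otherwise its weight could be lowered. So $\sum_Px_P\le k|U|$, which
is (iv).
\end{proof}

We view the $U$-paths as the edges of a loopless weighted multigraph $H$ on $U$, and
write $x(v,S)$ for the weight between $v$ and $S$.

\subsection{Fans}

A halving step with a constant-factor loss in the flow value underlies the tree
packing of \cite{CPT20}. We need the full value $k$.

\begin{lemma}\label{lem:fan}
There is a set $A\subsetneq U$ with $|A|\ge|U|/4$ in which every $v\in A$ has a
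\emph{fan}: $k$ edge-disjoint paths from $v$ to $U\setminus A$, of total length at
most $16kL$. Every edge lies on at most $\eta=O(\log n)$ paths of all fans together.
\end{lemma}

\begin{proof}
Let $(A_0,Z)$ be a maximum cut of $H$, with $|A_0|\ge|Z|$. By maximality,
$x(w,A_0)\le x(w,Z)$ for all $w\in A_0$. For $v\in A_0$ define a flow $g_v$ of value
$k$ from $v$ to $Z$. First, $v$ sends $kx_P/d_v\le x_P$ along each $H$-edge $P$ at
$v$. Then each $w\in A_0$ forwards what it received along its $H$-edges to $Z$, in
proportion to their weights.

Over all the flows, $w$ receives at most $x(w,A_0)\le x(w,Z)$. So all second hops
together put at most $x_P$ on $P$. The second hops of $g_v$ avoid the $H$-edges at
$v$. Therefore each $g_v$ puts at most $x_P$ on $P$, and all flows together put at
most $2x_P$ on it. In $G$, each $g_v$ has load at most $1$ on every edge, the total
load is at most $2$, and the lengths $\sum_eg_v(e)$ add up to at most
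$2kL|U|\le4kL|A_0|$. Let $A$ consist of the $v\in A_0$ whose flow has length at most
$8kL$. Then $|A|\ge|A_0|/2\ge|U|/4$.

By integrality of the flow polytope, $g_v$ is a convex combination of integral flows.
After canceling cycles and opposite arcs, we obtain a random system of $k$
edge-disjoint paths from $v$ to $Z$ that uses each edge $e$ with probability at most
$g_v(e)$. Conditioning on total length at most $16kL$ at most doubles these
probabilities. Choose the systems independently for $v\in A$. Each edge has expected
load at most $4$, and the Chernoff bound finishes the proof.
\end{proof}

Iterating gives the \emph{fan hierarchy}
$V=U_0\supset U_1\supset\dots\supset U_h=\{\rho\}$ with $h=O(\log n)$. Each node of
$U_i\setminus U_{i+1}$ has a fan to $U_{i+1}$.

\subsection{A Virtual Tree}

The paths of a fan end at different nodes. The next lemma gives each node a single
partner, but gives up edge-disjointness. Its proof uses the entropy method for random
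walks, as in \cite{BDKY15}.

\begin{lemma}\label{lem:pair}
There are a set $A\subsetneq U$ with $|A|\ge|U|/8$, a map $p:A\to U\setminus A$, and
for each $v\in A$ a multiset of $2kL$ simple paths from $v$ to $p(v)$, called
\emph{routes}. Each route has length $O(L\log n)$, and each edge lies on
$O(L\log n)$ routes in total.
\end{lemma}

\begin{proof}
Consider the walk on $H$ that leaves $v$ along $P$ with probability $x_P/d_v$, and
let $Q$ be its transition matrix. Its stationary distribution is proportional to
$(d_v)$, and gives each node probability at least $1/(2|U|)$ by (ii) and (iv). Let
$X_0,X_1,\dots$ be the stationary walk, and let $h_t$ be the entropy of $X_t$ given
$X_0$. Since $0\le h_t\le\ln n$, some $t=O(\log n)$ has $h_{t+1}-h_t\le1/5000$. By
the Markov property,
\[
h_{t+1}-h_t=I(X_{t+1};X_1\mid X_0)
=\mathbb{E}\,\mathrm{KL}\bigl(Q^t(X_1,\cdot)\,\big\|\,Q^{t+1}(X_0,\cdot)\bigr).
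\]
By the inequalities of Pinsker and Jensen, the expected total variation distance
between these two distributions is at most $1/100$.

Let every $v\in U$ independently draw $p(v)\ne v$ from $Q(v,\cdot)$. For a uniformly
random $v$, the distance between $Q^{t+1}(v,\cdot)$ and $Q^t(p(v),\cdot)$ has
expectation at most $1/50$. So it exceeds $1/2$ with probability at most $1/25$.
Given $p(v)=w$, the expected number of other nodes that choose $w$ is at most
$d_w/k$. So more than $26d_w/k$ nodes choose $w$ with probability at most $1/25$. Fix
$p$ such that the set $A_1$ of nodes avoiding both events has size at least $0.9|U|$.

For $v\in A_1$ define a random route. Draw $z$ with probability proportional to
$\min\{Q^{t+1}(v,z),Q^t(p(v),z)\}$. Follow a $(t+1)$-step walk from $v$ conditioned
to end at $z$, and then the reverse of a $t$-step walk from $p(v)$ conditioned to end
at $z$. The minimum has total mass at least $1/2$, so the law of each half is at most
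twice the law of the unconditioned walk.

Over all $v\in A_1$, at most $27d_w/k$ halves start at $w$. The measure $(d_w)$ is
stationary, and under it each step crosses $P$ with mass $2x_P$. Hence all routes
together cross $P$ at most $O(\log n)\cdot x_P/k$ times in expectation. By (i) and
(iii), they cross each edge of $G$ at most $O(\log n)/k$ times in expectation, and
their expected total length is $O(L|U|\log n)$. So at least $|U|/2$ nodes of $A_1$
have routes of expected length $O(L\log n)$. Keep only these nodes, and condition
each route on having at most twice its expected length. This at most doubles the
expected loads.

Now color $U$ red and blue at random. Let $A$ be the set of kept red nodes $v$ for
which $p(v)$ is blue. For some coloring $|A|\ge|U|/8$. Draw $2kL$ independent routes
for each $v\in A$ and shorten them to simple paths. Each edge has expected load
$O(L\log n)$, and the Chernoff bound applies.
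\end{proof}

Iterating gives a rooted \emph{virtual tree} on $V$ with $O(\log n)$ levels. Each
level consists of the pairs $(v,p(v))$ from one application of the lemma.

\section{Broadcasting One Bit}\label{sec:bit}

\subsection{Upper Bound}

\begin{lemma}\label{lem:bit}
If $G$ is $(k,L)$-connected and $k\ge2f+1$, then any node can broadcast a bit
deterministically in $O\bigl(kL\log n/(k-2f)\bigr)$ rounds.
\end{lemma}

\begin{proof}
Let $T=\lfloor16kL/(k-2f)\rfloor+1$. The source streams its bit to $\rho$ for $T$
rounds, along $k$ edge-disjoint paths of total length at most $kL$. Then, for
$i=h-1,\dots,0$, the nodes of $U_{i+1}$ stream the bit backwards along the fans of
$U_i\setminus U_{i+1}$ for $T$ rounds. All fans of a level run at once, since an edge
carries at most $\eta\le B$ bits per round. Each receiver gets at least
$kT-16kL>2fT$ copies, of which at most $fT$ are altered. So the majority is correct.
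\end{proof}

\subsection{Lower Bounds}

The following notion describes flooding under dynamic link failures, which was
studied by Chlebus, Diks and Pelc \cite{CDP96}.

\begin{definition}
A \emph{$j$-blocking sequence of length $T$} for nodes $u,v$ is a chain
$S_0\subseteq\dots\subseteq S_T$ of node sets with $u\in S_0$ and $v\notin S_T$, such
that at most $j$ edges join $S_{i-1}$ to $V\setminus S_i$ for each $1\le i\le T$.
\end{definition}

\begin{lemma}\label{lem:block}
{\rm(a)} If $u,v$ have a $2f$-blocking sequence of length $T$, then no $T$-round
protocol lets $v$ output the bit of $u$ with probability at least $2/3$ against every
$f$-mobile adversary.

{\rm(b)} If no pair has a $(k-1)$-blocking sequence of length $L$, then $G$ is
$(k,L)$-connected.

Consequently, $G$ is $(2f+1,\beta_f(G))$-connected whenever $\beta_f(G)$ is finite.
\end{lemma}

\begin{proof}
(a) This is the standard indistinguishability argument \cite{Dol82,Pel92}. Split the
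edges from $S_{i-1}$ to $V\setminus S_i$ into sets $F_i^0,F_i^1$ of size at most $f$.
Run two executions with the same coins, where $u$ holds $b$ in execution $b$. In round
$i$ of execution $b$, the adversary replaces each message that enters
$V\setminus S_i$ through $F_i^b$ by the message sent there in execution $1-b$. It can
compute both executions from the coins drawn so far. By induction, after round $i$
every node outside $S_i$ has the same state in both. So the output of $v$ has the same
distribution in both.

(b) A cut with fewer than $k$ edges gives arbitrarily long blocking sequences, so $G$
is $k$-edge-connected. By min-cost flow duality, the least total length of $k$
edge-disjoint $u$--$v$ paths equals
\[
km-\sum_{yz\in E}\bigl(|\pi(y)-\pi(z)|-1\bigr)^+
\]
for some integer $m$ and some $\pi:V\to\{0,\dots,m\}$ with $\pi(u)=0$ and $\pi(v)=m$.
For $0<i<m$ let $c_i$ count the edges $yz$ with $\pi(y)<i<\pi(z)$. The sum above is
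$\sum_ic_i$. The set $\{\pi\le0\}$, followed by the sets $\{\pi\le i\}$ with $c_i<k$,
is a $(k-1)$-blocking sequence. So at most $L-1$ indices have $c_i<k$. Thus
$\sum_ic_i\ge k(m-L)$, and the total length is at most $kL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $g=k-2f$ and $M=\lfloor\min\{L,k/g\}\rfloor$. The nodes are the pairs $(i,j)$,
with \emph{layer} $0\le i\le ML$ and \emph{track} $j\in\mathbb{Z}_k$. Two nodes are
adjacent if their layers differ by at most one. For each \emph{segment} $0\le a<M$,
add the \emph{shortcut} from $(aL,j)$ to $((a+1)L,j)$ on every track except the $g+1$
tracks $a(g+1),\dots,a(g+1)+g$, taken modulo $k$. Finally, join $u=(0,0)$ to
$v=(ML,1)$.

Each segment has $2f-1$ shortcuts. Since $M(g+1)\le2k$, each track misses at most two
shortcuts. Adjacent layers form a clique on $2k$ nodes, so two nodes in equal or
adjacent layers have $k$ edge-disjoint paths of length at most $2$. For nodes in
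layers $i$ and $i'\ge i+2$, let path $j$ step to $(i+1,j)$, follow track $j$ to
$(i'-1,j)$ using shortcuts where possible, and step to the target. These paths are
edge-disjoint. Each walks through at most two partial and two full segments, so its
length is at most $2+4L+M\le6L$.

Let $S_i$ consist of layers $0,\dots,i$. Only the edge $uv$ and the shortcuts of one
segment can join $S_{i-1}$ to $V\setminus S_i$. So $S_0,\dots,S_{ML-1}$ is a
$2f$-blocking sequence for $u,v$. By Lemma~\ref{lem:block}(a), delivering a bit from
$u$ to its neighbor $v$ takes at least $ML$ rounds.
\end{proof}

\section{Resilient Compilation from One-Bit Broadcast}\label{sec:comp}

Let $\beta=\beta_f(G)$, which is finite by Lemma~\ref{lem:bit}. In this section we set
$k=2f+1$ and $L=\min\{n,\max\{2,\beta\}\}$. By Lemma~\ref{lem:block}, $G$ is
$(k,L)$-connected, so both hierarchies exist for these parameters.

A node \emph{posts} a bit by broadcasting it $O(\log n)$ times, after which every node
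takes the majority. This costs $O(\beta\log n)$ rounds and succeeds w.h.p. Below, the
identity of each poster is determined by earlier posts, and each step is padded to its
maximal duration. We show how to simulate a round with $\tO(L)$ rounds of other
communication and $\polylog n$ posted bits. There are $\poly(n)$ failure events, each
of inverse polynomial probability with an exponent of our choice. So we analyze each
step assuming that the earlier steps and all posts succeed.

\subsection{Sub-Procedure for Spreading Copies}

\begin{lemma}\label{lem:spread}
Suppose that every $v\in A=U_i\setminus U_{i+1}$ holds $y_v\in\F^d$, where
$d\le\polylog n$. In $\tO(L)$ rounds one can create $M_v\le\poly(n)$ \emph{copies} of
each $y_v$, held by predetermined nodes of $U_{i+1}$, such that the following hold. Let
$\epsilon_v$ be the fraction of the copies of $y_v$ that are wrong.
\begin{enumerate}
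\item[\rm(a)] W.h.p., $\epsilon_v\le7/8$ for all $v\in A$.
\item[\rm(b)] Always, $\sum_{v\in A}\epsilon_v\le2\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=\eta d$. A \emph{wide step} consists of $100w$ rounds. In it, every directed
edge carries a packet of $w$ words, with one slot for each fan path through it. The
packet is sent as a Reed--Solomon codeword of length $100w$. The receiver lists the
codewords that agree with the received string in at least $35w$ positions. By
\eqref{eq:list} there are at most two. It picks one uniformly at random with fresh
coins, or uses zero if the list is empty.

Suppose that an edge $e$ is corrupted in a fraction $\gamma_e$ of the rounds of a wide
step, so that $\sum_e\gamma_e\le f$. If $\gamma_e\le0.65$, the true codeword is listed.
If $\gamma_e\le0.34$, no other codeword is listed. The probability of a decoding error
is therefore $0$ for $\gamma_e\le0.34$, and at most $1/2$ for $\gamma_e\le0.65$. In all
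cases it is at most $\gamma_e/0.65$.

Every $v$ streams $y_v$ along its fan for $T=1600L+\Theta(\log n)$ wide steps. This
creates $M_v\ge kT-16kL\ge0.99kT$ copies.

For (a), the fan of $v$ uses each edge at most once and in one direction. So each
decoding error on this fan spoils at most one copy of $y_v$. The conditional
probabilities of these errors add up to at most $fT/0.65<0.77kT$. By the adaptive
Chernoff bound, w.h.p.\ there are at most $0.85kT$ errors. Then
$\epsilon_v\le0.85/0.99<7/8$.

For (b), in each wide step fewer than $3f<1.5k$ edges have $\gamma_e>0.34$, and each of
them carries at most $\eta$ copies. So at most $1.5kT\eta$ copies are wrong in total.
Dividing by $0.99kT$ gives the claim.
\end{proof}

\subsection{Sub-Procedure for Short Sums}

\begin{lemma}\label{lem:sum}
Suppose that every node $v$ holds $y_v\in\F^d$, where $d\le\polylog n$. Then w.h.p.\
all nodes learn $\sum_vy_v$, using $\tO(L)$ rounds and $\polylog n$ posted bits.
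\end{lemma}

Let $J=\Theta(\log n)$ be sufficiently large, and put $s_0=24\eta J$ and $s=Js_0$.
Procedure $\mathsf{Sum}(i)$ adds up vectors $y_v$ held by the nodes of $U_i$. In
$\mathsf{Sum}(h)$, the node $\rho$ posts its vector. For $i<h$, let
$A=U_i\setminus U_{i+1}$ and proceed as follows.

\begin{description}
\item[Step (1): Spread.] Apply Lemma~\ref{lem:spread} to the vectors $y_v$, $v\in A$.

\item[Step (2): Sample.] Now $\rho$ draws and posts a random $\alpha\in\F$ and a random
polynomial $g$ over $\F$ of degree less than $s_0$. Fix distinct words $a_{v,j}$ for
$v\in A$ and $1\le j\le J$. The \emph{sample} $y_{v,j}$ is copy number
$g(a_{v,j})\bmod M_v$ of $y_v$. Define
\[
z_{v,j}=\fp_\alpha(y_{v,j})-\fp_\alpha(y_{v,1}).
\]
Every term here is known to the holder of the sample in it. So
$z=\sum_{u\in U_{i+1}}z^u$, where $u$ knows $z^u$.

\item[Step (3): Recurse.] Call $\mathsf{Sum}(i+1)$, where $u\in U_{i+1}$ contributes
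\[
\Bigl(\,y_u+\sum_{v:\ u\text{ holds }y_{v,1}}y_{v,1},\ \ \Syn_s(z^u)\Bigr).
\]
All nodes learn $Y=\sum_{u\in U_{i+1}}y_u+\sum_{v\in A}y_{v,1}$ and $\Syn_s(z)$.

\item[Step (4): Correct.] All nodes decode $z$. Call $v$ \emph{suspicious} if some
$z_{v,j}\ne0$. For each suspicious $v$, node $v$ posts $y_v$ and the holder of
$y_{v,1}$ posts $y_{v,1}$. The output is
$Y+\sum_{v\text{ suspicious}}(y_v-y_{v,1})$.
\end{description}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
The copies are fixed before $\alpha$ and $g$ are drawn. The sampled positions are
$s_0$-wise independent. Since $q\ge2M_v$, a sample of $y_v$ is any given copy with
probability between $1/(2M_v)$ and $2/M_v$.

By Lemma~\ref{lem:spread}(b), the expected number of wrong samples is
$\mu\le4\eta J$. The probability of $s_0$ or more wrong samples is at most
$\mu^{s_0}/s_0!\le(e\mu/s_0)^{s_0}\le2^{-s_0}$. A suspicious node has a wrong sample.
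So w.h.p.\ there are at most $s_0$ suspicious nodes, $z$ has at most $s$ nonzero
entries, and $z$ is decoded correctly.

By Lemma~\ref{lem:spread}(a), all $J$ samples of $y_v$ are wrong with probability at
most $(15/16)^J$. So w.h.p.\ every $v$ has a correct sample $y_{v,j}$. If
$y_{v,1}\ne y_v$, then $y_{v,j}\ne y_{v,1}$. Their fingerprints differ w.h.p., and so
$v$ is suspicious. Hence Step (4) corrects every wrong term of $Y$.

There is one recursive call per level, and it lengthens the vectors by $2s$. All
vectors therefore have length at most $d+2sh\le\polylog n$. Each of the $O(\log n)$
levels uses $\tO(L)$ rounds and $\polylog n$ posted bits. The lemma follows by calling
$\mathsf{Sum}(0)$.
\end{proof}

\subsection{Sub-Procedure for Long Messages}

\begin{lemma}\label{lem:level}
Fix a level of the virtual tree. W.h.p., every node $v$ of this level can send a vector
in $\F^{kL}$ to $p(v)$, all at once, using $\tO(L)$ rounds and $\polylog n$ posted
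bits. The same holds in the opposite direction.
\end{lemma}

\begin{proof}
Let $m_v$ be the vector to be sent between $v$ and $p(v)$. Encode it as a Reed--Solomon
codeword of length $2kL$, and send one symbol along each route. By
Theorem~\ref{thm:lmr} this takes $O(L\log n)$ rounds, so $O(kL\log n)$ symbols are
altered in total. The receiver decodes to a nearest codeword and obtains $m'_v$. This is
correct unless more than $kL/2$ of its symbols were altered. Thus $m'_v\ne m_v$ for at
most $s'=O(\log n)$ pairs.

Next, $\rho$ posts a fresh random $\alpha$. W.h.p., the vector
$z=(\fp_\alpha(m_v)-\fp_\alpha(m'_v))_v$ is nonzero exactly at the failed pairs. It is a
sum of locally known vectors. By Lemma~\ref{lem:sum} all nodes learn $\Syn_{s'}(z)$, and
hence the failed pairs.

These pairs are handled one at a time. The sender streams a Reed--Solomon encoding of
$m_v$ for $100L$ rounds, along $k$ edge-disjoint paths of total length at most $kL$. The
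codeword length is the number of symbols delivered, which is between $99kL$ and $100kL$.
Fewer than $50kL$ symbols are altered. The receiver lists the codewords that agree with
at least $49kL$ received symbols. The list contains the true codeword, and has at most
two members by \eqref{eq:list}. If there are two, the receiver posts a coordinate in
which their messages differ, and the sender posts that coordinate of $m_v$.
\end{proof}

\subsection{The $f$-Resilient Compiler}

Let $m(u,v)$ be the word that $u$ has to deliver to its neighbor $v$.

\begin{description}
\item[Step (1): Exchange.] All words are sent directly, in one round. Let $m'(u,v)$ be
the word received, and let $e=m-m'$, a vector indexed by the directed edges.

\item[Step (2): Upcast.] Each node $v$ forms the vector $e^v$ that equals $m$ on its
outgoing edges, $-m'$ on its incoming edges, and $0$ elsewhere. The vectors
$\Syn_{2f}(e^v)$ are added up the virtual tree, level by level, using
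Lemma~\ref{lem:level}.

\item[Step (3): Downcast.] The root sends the sum down the virtual tree, again using
Lemma~\ref{lem:level}. Every node $v$ decodes $e$ and outputs $m'(u,v)+e(u,v)$ for each
neighbor $u$.
\end{description}

\begin{proof}[Proof of Theorems~\ref{thm:reduction} and~\ref{thm:main}]
The syndromes have $4f\le kL$ words, so Lemma~\ref{lem:level} applies. Since
$\sum_ve^v=e$, w.h.p.\ every node learns $\Syn_{2f}(e)$. The vector $e$ has at most $2f$
nonzero entries, so it is decoded correctly. There are $O(\log n)$ calls to
Lemma~\ref{lem:level}. They take $\tO(L)+\tO(\beta)=\tO(\beta)$ rounds including the
posts. This proves Theorem~\ref{thm:reduction}. Theorem~\ref{thm:main} follows by
bounding $\beta$ with Lemma~\ref{lem:bit}.
\end{proof}

\section{Deterministic Compilation with Overhead $O(L)$}\label{sec:det}

We keep the three steps above, and implement the upcast and downcast by network error
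correction in the style of Cai and Yeung \cite{CY06}.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $T=20L$ and $R=19kL\ge95fL$, and take $q\ge(2|E|T)^{10}$. Fix a node $\rho$. Form the
acyclic digraph on $V\times\{0,\dots,T\}$ with an arc from $(u,t-1)$ to $(v,t)$ for each
directed edge $(u,v)$, and $R$ parallel arcs from $(v,t-1)$ to $(v,t)$. Streaming gives
$kT-kL=R$ arc-disjoint paths from $(\rho,0)$ to each $(v,T)$. By Theorem~\ref{thm:nc},
there is a fault-free linear $T$-round protocol that delivers $y\in\F^R$ from $\rho$ to
every node.

As a linear circuit, this protocol computes $y\mapsto(y,\dots,y)$. Reversing all its
wires yields a circuit for the transposed map $(y_v)_v\mapsto\sum_vy_v$. This is a linear
$T$-round protocol with output at $\rho$, and it also sends one word per directed edge per
round.

Under attack, each of these $n+1$ outputs is shifted by a fixed linear function of the
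vector of additive errors on the $2|E|T$ transmitted words. That vector has at most
$2fT=40fL$ nonzero entries. Let $\mathcal{B}\subseteq\F^R$ be the set of all differences
between two possible shifts of the same output. Then
\[
|\mathcal{B}|\le(n+1)\,(2|E|Tq)^{80fL}\le q^{88fL+1}.
\]
For a uniformly random matrix $\Gamma\in\F^{R\times4f}$, the probability that
$\Gamma z\in\mathcal{B}$ for some $z\ne0$ is at most $q^{4f+88fL+1-R}<1$. Fix a matrix
$\Gamma$ for which this does not happen. Then any shifted output of the form
$\Gamma z+\text{shift}$ determines $z$.

After Step (1), the nodes add the vectors $\Gamma\Syn_{2f}(e^v)$ with the transposed
protocol. Node $\rho$ recovers $z=\Syn_{2f}(e)$ and sends $\Gamma z$ to all nodes, which
recover $z$ and then $e$. The overhead is $40L+1$.
\end{proof}

\section{Removing the Trusted Preprocessing}\label{sec:setup}

We first broadcast a bit without using the topology. The protocol is subgradient descent
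on total variation. Such dynamics were proposed for robust consensus by Ben-Ameur, Bianchi
and Jakubowicz \cite{BBJ16}; we analyze them against mobile edge faults. Identifiers lie in
$\{1,\dots,N\}$.

\paragraph{The Algorithm.}
Let $M=2N^3$ and $T=2NM$. Every node $v$ keeps an integer $x_v\in[0,M]$, initially
arbitrary. The source, which holds the bit $b$, fixes its value at $bM$. In each of $T$
rounds every node sends its value to all its neighbors. Each other node $v$, having
received $y_{u,v}$ from each neighbor $u$, computes
\[
g_v=\sum_u\sgn(y_{u,v}-x_v).
\]
It replaces $x_v$ by the point of $[0,M]$ closest to $x_v+g_v$. Finally, $v$ outputs $1$ if
the average of the $T$ values it sent exceeds $M/2$, and $0$ otherwise.

\begin{lemma}\label{lem:tv}
If $G$ is $(2f+1)$-edge-connected, every node outputs $b$.
\end{lemma}

\begin{proof}
We show that every average is at distance less than $M/2$ from $bM$. By the symmetry
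$x\mapsto M-x$, assume that $b=0$. Consider one round, and let $X=\max_vx_v$ and
$\Phi=\sum_vx_v^2$. Define $g_v$ for the source too; its value is $0$, so it does not
affect $\sum_vx_vg_v$.

An uncorrupted edge $uv$ contributes $-|x_u-x_v|$ to $\sum_vx_vg_v$. A corrupted edge
contributes at most $x_u+x_v\le2X-|x_u-x_v|$. For every $\theta\in[0,X)$, at least $2f+1$
edges leave the set $\{v:x_v>\theta\}$. Integrating over $\theta$ gives
$\sum_{uv\in E}|x_u-x_v|\ge(2f+1)X$. Therefore
\[
\sum_vx_vg_v\le2fX-(2f+1)X=-X.
\]
Projection onto $[0,M]$ does not increase $\Phi$. So $\Phi$ changes by at most
$-2X+\sum_vg_v^2<-2X+N^3$. Since $0\le\Phi\le NM^2$, the sum of $X$ over all rounds is less
than $(NM^2+TN^3)/2=TM/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:setup}]
For every pair $(i,j)\in\{1,\dots,N\}^2$, run the algorithm with the node $i$ as source. Its
bit says whether $j$ is one of its neighbors. This takes $4N^6$ rounds. If no node has
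identifier $i$, the outputs are arbitrary. Otherwise they are correct by
Lemma~\ref{lem:tv}. Each node now performs a local breadth-first search from its own
identifier. This search reads only the lists of identifiers that it has reached, and by
induction these belong to real nodes. So it reconstructs $G$.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:clique}]
The clique is $(n-1,2)$-connected and has edge connectivity $n-1$. So the impossibility
follows from Lemma~\ref{lem:block}(a), and the deterministic bound from
Theorem~\ref{thm:det}. By Theorem~\ref{thm:reduction}, it remains to broadcast a bit in
$O(1)$ rounds for $f=\lfloor n/2\rfloor-1$. If $f<16$, then $n=O(1)$ and
Lemma~\ref{lem:bit} suffices. Assume that $f\ge16$.

For $32$ rounds the source sends its bit to all nodes. One round later, each receiver
forwards each copy to all others. Every node other than the source takes the majority of its
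$32(n-1)$ copies. Let $32f-\delta$ be the number of corruptions at the source during the first
$32$ rounds, where $\delta\ge0$. At most $f+\delta$ other corruptions occur in these $33$
rounds. Since $n-1\ge2f+1$, a node errs only if at least $16+\delta$ of those are incident to
it. So at most $2(f+\delta)/(16+\delta)\le f/8+2\le f/4$ nodes err.

Next, all nodes exchange their bits. A node becomes \emph{certain} of a value that occurs more
than $5f/4$ times among the $n$ bits it now holds. The wrong value cannot occur that often. The
right value does, unless more than $f/2$ edges at the node are corrupted. So at most three nodes
remain uncertain.

In each of three further rounds, only the certain nodes send the bit. An uncertain node becomes
certain when it receives the same bit from $f+1$ neighbors. If $j\in\{1,2,3\}$ nodes are
uncertain, stopping all of them takes at least $j(n-j-f)\ge j(f+2-j)>f$ corruptions. So all
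nodes finish.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Let $\vol(S)$ be the sum of the degrees in $S$, and let $\partial S$ be the set of edges leaving
$S$. Conductance $\phi$ means that $|\partial S|\ge\phi\vol(S)$ whenever
$\vol(S)\le\vol(V)/2$. By Theorems~\ref{thm:main} and~\ref{thm:det} and
Lemma~\ref{lem:block}(b), it suffices to show that every $(\lambda-1)$-blocking sequence has
length $O(\log n/\phi)$.

In each step, at least $|\partial S_{i-1}|-\lambda+1\ge1$ edges of $\partial S_{i-1}$ end in
$S_i$, so the set gains a node. All degrees are at least $\lambda$, so the volume is at least
$2\lambda/\phi$ after $\lceil2/\phi\rceil$ steps. From then on it grows by a factor of at least
$1+\phi/2$ per step, until it exceeds $\vol(V)/2$. Hence only $O(\log n/\phi)$ sets have volume
at most $\vol(V)/2$. The complements, in reverse order, also form a blocking sequence, so the
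same bound holds for the remaining sets.
\end{proof}

\end{document}
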